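\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Strong edge-colouring via local minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The strong chromatic index $\chi'_s(G)$ is the least number of induced
matchings that partition the edges of a graph $G$. Davey, Hurley,
de~Joannis~de~Verclos, Kang, and Volec proved
$\chi'_s(G) \leq 1.73\,\Delta(G)^2$ for large maximum degree
$\Delta(G)$, using a flag algebra certificate and a sparse colouring
lemma. We give a short proof, with the constant $1.71$, that assumes
only the Chernoff bound and the Lov\'asz local lemma. It follows the
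star forest approach of Luo, Yu, and Zhou and of Wang, but replaces
Wang's random greedy process by a single step: discard the neighbours
of the local minima of a random vertex order. The analysis is then a
direct count.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Two distinct edges of a finite simple graph $G$ \emph{conflict} if they
have a common end or adjacent ends. A \emph{strong edge-colouring}
gives conflicting edges different colours, and the \emph{strong
chromatic index} $\chi'_s(G)$ is the fewest colours with which this can
be done. Throughout, $\Delta$ is the maximum degree of $G$.

Greedy colouring gives $\chi'_s(G) \leq 2\Delta^2$, and Erd\H{o}s and
Ne\v{s}et\v{r}il conjectured that $2$ can be replaced by $5/4$
(see~\cite{FGST}). For large $\Delta$, the coefficient was lowered to
$1.998$ by Molloy and Reed~\cite{MR}, to $1.93$ by Bruhn and
Joos~\cite{BJ}, to $1.835$ by Bonamy, Perrett, and Postle~\cite{BPP},
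to $1.772$ by Hurley, de~Joannis~de~Verclos, and Kang~\cite{HJK}, and
to $1.73$ by Davey, Hurley, de~Joannis~de~Verclos, Kang, and
Volec~\cite{DHJKV}. The last proof is computer-assisted, and
Wang~\cite{WangFlag} reached $1.6388$ by a larger computation of the
same kind. Lu and Feng~\cite{LF} also cite a preprint of Kang
announcing $1.5924$, even for list colouring; we have not seen its
proof.

A different method comes from Luo, Yu, and Zhou~\cite{LYZ}, who used
star forests defined by random vertex orders to settle the bipartite
problem asymptotically. Wang~\cite{WangStar} carried it over to general
graphs, obtaining $4/3 + o(1)$ and, with much more work, $1.3332$. Our
aim is a simple proof of the main theorem
of~\cite[Theorem~1.1]{DHJKV}, which we obtain with a little room to
spare.

\begin{theorem}[general bound]
\label{thm:general}
If $\Delta$ is sufficiently large, then every graph $G$ of maximum
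degree $\Delta$ satisfies
\[
\chi'_s(G) \leq 1.71\,\Delta^2.
\]
\end{theorem}

The two bipartite bounds of~\cite[Theorems~1.2 and~1.3]{DHJKV}, namely
$1.6255\,\Delta^2$ and $1.6633\,\Delta_A\Delta_B$, are contained in the
next result. We include its proof, as it takes only a few more lines.

\begin{theorem}[bipartite bound; Luo, Yu, and Zhou~\cite{LYZ}]
\label{thm:bipartite}
Let $\varepsilon > 0$, and let $G$ be bipartite with sides $A, B$ of
maximum degrees $\Delta_A \geq \Delta_B$. If $\Delta_A$ is sufficiently
large in terms of $\varepsilon$, then
\[
\chi'_s(G) \leq (1 + \varepsilon)\,\Delta_A\Delta_B.
\]
\end{theorem}

Here is the plan for Theorem~\ref{thm:general}. A random vertex order
yields a star forest that can be strongly coloured with $2\Delta$
colours. If each edge lies in this forest with probability at least
$p$, then about $2\Delta/p$ colours suffice for $G$. The value
$p = 1/\Delta$ is immediate, and matches the greedy bound. The point is
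that, with our choice of forest, every edge leaving $N(a) \cup N(b)$
adds at least $1/(8\Delta^3)$ to the probability for $ab$. If there are
many such edges, this gain is enough. If there are few, then $ab$ has
few conflicts and can be coloured last.

\paragraph{Organisation.}
Section~\ref{sec:forests} defines the forests, and
Section~\ref{sec:reductions} reduces colouring to a probability
estimate. Section~\ref{sec:general} proves that estimate, deduces
Theorem~\ref{thm:general}, and compares the argument with earlier ones.
Section~\ref{sec:bipartite} treats bipartite graphs.

\section{Ordered star forests: recap}
\label{sec:forests}

For an edge $e = ab$ put $U(e) := N(a) \cup N(b)$. This set contains
$a$ and $b$ and has at most $2\Delta$ vertices. An edge $f \neq e$
conflicts with $e$ exactly when it has an end in $U(e)$.

Order the vertices of $G$ linearly, and let $S \subseteq V(G)$. Define
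\[
F(S) := \{\, e \in E(G) : S \cap U(e) \text{ is nonempty and its first
vertex is an end of } e \,\}.
\]
For $e \in F(S)$, that first vertex is the \emph{centre} of $e$, and
the other end is its \emph{leaf}. The following observation is the
column lemma of~\cite{LYZ}, as adapted to general graphs
in~\cite[Section~2]{WangStar}. We stress that $S$ need not be
independent.

\begin{lemma}[earlier conflicts]
\label{lem:forest}
Distinct edges of $F(S)$ have distinct leaves. If $e, f \in F(S)$
conflict and the centre of $f$ is no later than the centre of $e$, then
the leaf of $f$ lies in $U(e)$.
\end{lemma}

\begin{proof}
An edge with leaf $b$ has as its centre the first vertex of
$S \cap N(b)$, so it is determined by $b$. For the second claim, some
end of $f$ lies in $U(e)$. If that end is the centre of $f$, then it is
a vertex of $S \cap U(e)$ no later than the centre of $e$, so the two
centres coincide. The leaf of $f$ is then adjacent to an end of $e$, so
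it too lies in $U(e)$.
\end{proof}

From now on the order is random: the vertices receive independent
uniform labels from $[0,1]$ and are sorted by label. We call a random
set $S$ \emph{local} if, for every vertex $v$, the event $v \in S$ is
determined by the relative order of the vertices within distance $2$
of~$v$.

\section{Strong edge-colouring and two reductions}
\label{sec:reductions}

When we colour only some of the edges, conflicts are still those
of~$G$.

\subsection{A reduction to inclusion probabilities}

We use two standard tools. The Chernoff bound~\cite[Section~2.1]{JLR}
says that a binomial variable $X$ of mean $\mu$ satisfies, for
$0 < t \leq 1$,
\[
\Pr[X \leq (1-t)\mu] \leq \exp(-t^2\mu/2),
\qquad
\Pr[X \geq (1+t)\mu] \leq \exp(-t^2\mu/3).
\]
The Lov\'asz local lemma~\cite[Corollary~5.1.2]{AS} concerns finitely
many events, each of probability at most $q$ and each mutually
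independent of all but at most $d$ of the others. It says that if
$3q(d+1) \leq 1$, then with positive probability none of them occurs.

The next lemma is the rounding argument of~\cite{LYZ}, also used
in~\cite{WangStar}, with its two stages merged into one.

\begin{lemma}[rounding]
\label{lem:rounding}
For every $\varepsilon \in (0,1)$ the following holds once $\Delta$ is
sufficiently large. Let $S$ be local, let $E' \subseteq E(G)$, let
$p \in (0,1]$, and let $D \geq \Delta$ be an integer. Suppose that, for
every $e \in E'$, we have $\Pr[e \in F(S)] \geq p$ and the set $U(e)$
never contains more than $D$ leaves of $F(S)$. Then $E'$ has a strong
edge-colouring with at most $(1+\varepsilon)D/p$ colours.
\end{lemma}

\begin{proof}
Put $\delta := \varepsilon/3$, $m := \sqrt{\Delta}$,
$n := \lceil (1+\delta)m/p \rceil$, and
$k := \lceil (1+\delta)D/m \rceil$. Take $n$ independent labellings,
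giving copies $F_1, \dots, F_n$ of $F(S)$. Each edge of $E'$ that lies
in at least $m$ copies \emph{picks} one of them uniformly, using its
own independent random variable. Call $e \in E'$ \emph{bad} if
\begin{enumerate}[label=\textup{(\roman*)}]
\item it lies in fewer than $m$ copies; or
\item it picks some $F_j$, and at least $k$ other edges pick $F_j$ and
have their $F_j$-leaf in $U(e)$.
\end{enumerate}

The number of copies containing $e$ is binomial with mean at least
$(1+\delta)m$. Given the labellings and the pick of $e$, at most $D$
edges can contribute to~(ii), since leaves are distinct. They do so
independently, each with probability at most $1/m$, so their number is
dominated by a binomial variable of mean $D/m \geq \sqrt{\Delta}$. By
the Chernoff bound, $e$ is bad with probability at most
$2\exp(-\delta^2\sqrt{\Delta}/3)$.

Whether an edge $f$ lies in $F_j$, and with which leaf, depends only on
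labels within distance $3$ of the ends of $f$. Hence the event that $e$
is bad depends only on labels within distance $5$ of its ends and on
the variables of the edges meeting $U(e)$. It is therefore mutually
independent of all but $O(\Delta^{11})$ of the other such events. By
the local lemma, some outcome has no bad edge.

In that outcome, give each $F_j$ its own $k$ colours, and colour the
edges that picked it greedily, in the order of their centres, breaking
ties arbitrarily. By Lemma~\ref{lem:forest} and the failure of~(ii),
each of these edges conflicts with at most $k-1$ earlier ones, so this
succeeds. The number of colours is
\[
nk \leq \bigl(1 + \delta + \Delta^{-1/2}\bigr)^2 D/p
\leq (1+\varepsilon)D/p. \qedhere
\]
\end{proof}

\subsection{A reduction to edges with many exits}

An \emph{exit} of $e$ is an edge with exactly one end in $U(e)$. Let
$\partial(e)$ be the number of exits. Summing degrees over $U(e)$
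counts each exit once and each edge inside $U(e)$ twice. So the number
of edges meeting $U(e)$, including $e$ itself, is
\begin{equation}
\label{eq:conflicts}
\frac12 \Bigl( \sum_{x \in U(e)} \deg(x) + \partial(e) \Bigr)
\leq \Delta^2 + \frac{\partial(e)}{2}.
\end{equation}
Edges with few exits can thus be coloured greedily at the end. Setting
aside edges with few conflicts goes back, in this problem, to Bonamy,
Perrett, and Postle~\cite{BPP}.

\section{A general bound}
\label{sec:general}

\subsection{An inclusion bound}

A vertex is a \emph{local minimum} if it precedes all its neighbours.
Let
\[
S := \{\, v \in V(G) : \text{no neighbour of $v$ is a local minimum}
\,\}.
\]
This set is local. It arises from one round of Luby's independent set
algorithm~\cite{Luby}, as the set of vertices not yet rejected.

\begin{lemma}[every exit helps]
\label{lem:inclusion}
For every edge $e$,
\[
\Pr[e \in F(S)] \geq \frac{1}{\Delta} + \frac{\partial(e)}{8\Delta^3}.
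\]
\end{lemma}

\begin{proof}
Write $U := U(e)$, and recall that all neighbours of the ends of $e$
lie in $U$. We exhibit disjoint events, each of which forces
$e \in F(S)$.

Let $\mathcal{A}$ be the event that the first vertex of $U$ is an end
of $e$. That end then has no earlier neighbour, so it lies in $S$, and
$e \in F(S)$. We have $\Pr[\mathcal{A}] = 2/|U| \geq 1/\Delta$.

Now take an exit $xz$, with $x \in U$ and $z \notin U$. Note that $x$
is not an end of $e$. Let $\mathcal{A}_{xz}$ be the event that
\begin{itemize}
\item $z$ is the first vertex of $U \cup N(x) \cup N(z)$; and
\item the first vertex of $U$ is $x$, and the second is an end of $e$.
\end{itemize}
Suppose this happens, and call that end $a$. Since $z$ is a local
minimum, $x \notin S$. The only neighbour of $a$ that can precede it is
$x$, which is not a local minimum because $z$ precedes $x$. So
$a \in S$. Thus $a$ is the first vertex of $S \cap U$, and
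$e \in F(S)$.

The first condition has probability at least $1/(4\Delta)$. Given that
it holds, the order on $U$ is still uniform, as $z \notin U$. Hence
\[
\Pr[\mathcal{A}_{xz}]
\geq \frac{1}{4\Delta} \cdot \frac{1}{|U|} \cdot \frac{2}{|U|-1}
\geq \frac{1}{8\Delta^3}.
\]
Finally, on $\mathcal{A}_{xz}$ we can recover $x$ as the first vertex
of $U$, and $z$ as the first vertex of $N(x)$. So these $\partial(e)$
events are disjoint from one another and from $\mathcal{A}$. Adding the
probabilities gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $E'$ be the set of edges $e$ with $\partial(e) \geq 1.4\,\Delta^2$.
By Lemma~\ref{lem:inclusion}, each lies in $F(S)$ with probability at
least $p := 1.175/\Delta$. Lemma~\ref{lem:rounding}, with
$D := 2\Delta$ and $\varepsilon := 0.004$, gives a strong
edge-colouring of $E'$ with at most
\[
\frac{2.008}{1.175}\,\Delta^2 < 1.71\,\Delta^2
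\]
colours. By~\eqref{eq:conflicts}, every other edge conflicts with at
most $1.7\,\Delta^2 - 1$ edges. The colouring therefore extends
greedily to $E(G)$ within $\lfloor 1.71\,\Delta^2 \rfloor$ colours.
\end{proof}

\subsection{Comparison with the previous proofs}

The proof in~\cite{DHJKV} needs the theory of local flag algebras, a
semidefinite certificate on $17{,}950$ flags, and the sparse colouring
lemma of~\cite{HJK}, which itself rests on an iterated random colouring
procedure. We use none of these.

The closest earlier argument, and the simplest known to us, is the
proof of $(4/3 + o(1))\Delta^2$ contained
in~\cite[Section~2]{WangStar}. In our notation it takes $S$ to be the
random greedy maximal independent set. It gives a better constant than
ours, through three steps that we avoid.

\begin{enumerate}
\item The greedy process has dependencies of unbounded range. To apply
the local lemma, Wang stops it early, discards edges near long paths of
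decreasing labels, and bounds both losses. Our $S$ is local by
definition.
\item Wang refines the forest into about $2\Delta$ nested subforests
with palettes of different sizes, defined by counts of covered vertices
and by additional random orders on the leaves. We use a single random
forest and the bound $|U(e)| \leq 2\Delta$.
\item Wang passes to a regular graph, couples the process with one on
$G - U(e)$, and estimates the summed inclusion probabilities by
integrating against a conditional survival function. We add up the
probabilities of the explicit events in Lemma~\ref{lem:inclusion}.
\end{enumerate}

The count~\eqref{eq:conflicts} also appears in~\cite[Sections~3
and~4]{WangStar}, as do events in which an outside vertex precedes both
$U(e)$ and its own neighbours. There they belong to the longer argument
for passing below $4/3$. What is new here is the one-round choice of
$S$, and the observation that Lemma~\ref{lem:inclusion}
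and~\eqref{eq:conflicts} then suffice without the three steps above.

\section{A bipartite bound}
\label{sec:bipartite}

The argument of~\cite{LYZ} corresponds to taking one side of the
bipartition as $S$.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
We may assume $\varepsilon < 1$. Let $S := A$, and let $e = ab$ with
$a \in A$ and $b \in B$. Then $S \cap U(e) = N(b)$, so
$\Pr[e \in F(S)] = 1/\deg(b) \geq 1/\Delta_B$. All leaves lie in $B$,
so those in $U(e)$ lie in $N(a)$. Now apply Lemma~\ref{lem:rounding}
with $E' := E(G)$, $p := 1/\Delta_B$, and $D := \Delta_A = \Delta$.
\end{proof}

\subsection*{AI usage declaration}

This note was written by an AI system. Its proofs use no computer
calculation and have not been formally verified.

\end{document}
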